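\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\sR}{\tilde{\mathcal R}}
\newcommand{\cR}{{\mathcal R}^c}
\newcommand{\Pa}{\mathcal P}
\newcommand{\G}{\mathcal G}
\newcommand{\Sig}{\Sigma}

\title{Box packings and independence complexes of square grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet-M\'elou, Linusson and Nevo determined the homotopy type of the
independence complex for tilted rectangles, cylinders and parallelograms in
the square lattice. They used Morse matchings, built recursively along a tree.

We give a short proof of these results. Its main ingredient is a geometric
criterion. If a region is covered by disjoint tilted $3\times3$ boxes, and
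folding each box into its left corner preserves the region, then the
independence complex is contractible or has the homotopy type of a sphere,
whose dimension is found by counting boxes. The boxes need not be aligned.
This lets us treat all parallelograms with a single packing, made of the
images of a triangle under a glide reflection.
\end{abstract}

\maketitle

\section{Introduction}

In the hard-square model, particles sit on pairwise non-adjacent vertices of
a piece $G$ of the square lattice. The configurations are thus the
\emph{independent sets} of $G$. They form a simplicial complex $\Sig(G)$,
the \emph{independence complex}. At activity $-1$, the partition function
$$
Z_G=\sum_{I\in\Sig(G)}(-1)^{|I|}
$$
is minus the reduced Euler characteristic of $\Sig(G)$. Fendley, Schoutens
and van Eerten~\cite{FSE} conjectured that $Z_G=1$ on a torus with coprime
sides, and Jonsson~\cite{J1} proved it.

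Bousquet-M\'elou, Linusson and Nevo~\cite{BLN} then found three families of
grids for which the homotopy type of $\Sig(G)$ can be computed: tilted
rectangles, their cylindric versions, and parallelograms. Their proofs combine
discrete Morse theory, a construction called a matching tree, and an induction
for each family. The parallelograms are the hardest case. They require two
pivot rules and a separate analysis for each residue of the height modulo~$3$,
with the key steps read off from figures.

Shorter arguments are known for the first two families. A remark at the end
of~\cite{BLN}, following a suggestion of \v Cuki\'c and Engstr\"om, treats
rectangles with Engstr\"om's fold lemma~\cite{E}: one deletes every third
diagonal, and then every third vertex of the remaining paths. The same
deletion of layers is used for categorical products with a path
in~\cite{AC,C}. Huijse and Schoutens~\cite{HS} obtain the cohomology of
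rectangles and cylinders by singling out the same diagonals. For
parallelograms we know of no proof other than the original one.

\medskip
The purpose of this paper is to prove all three theorems with the fold lemma
as the only combinatorial tool. The new point is that the deletion of diagonals can be
made local. We cut the region into $3\times3$ boxes, fold each box onto one
edge, and show that all these folds can be done in one sweep from left to
right, \emph{whatever the relative position of the boxes}. No matching tree or
induction on the size of the graph is needed. It only remains to exhibit a
packing and count its boxes.

Let us describe the contents and say what is borrowed.
Section~\ref{sec:boxes} proves the fold lemma and the box criterion. Rectangles
(Section~\ref{sec:rect}) correspond to aligned boxes, and there our sweep is
the \v Cuki\'c--Engstr\"om collapse done in one pass. For cylinders
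(Section~\ref{sec:cyl}) we use the known deletion of layers and Kozlov's
result on cycles~\cite{K}, which we reprove. The main gain is in
Section~\ref{sec:par}, where one packing handles every parallelogram. The
triangles and trapezoids that underlie it appear in the pivot rule
of~\cite{BLN}. The spheres we obtain are boundaries of cross-polytopes, in the
spirit of the homology cycles that Jonsson~\cite{J2} attaches to rhombus
tilings. Finally, Section~\ref{sec:final} applies the criterion to other
regions, including a family of quadrangles for which the result is stated
without proof in~\cite{BLN}.

\section{Folds for independence complexes}\label{sec:boxes}

\subsection{Generalities}
If $\Sig(G)$ is contractible then $Z_G=0$. If it is homotopy equivalent to a
wedge of $a$ spheres $S^{d-1}$, then $Z_G=a(-1)^d$. The independence complex
of a disjoint union of graphs is the join of their complexes. In particular,
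$\Sig(G)$ is a cone if $G$ has an isolated vertex, and it is the sphere
$S^{d-1}$ if $G$ consists of $d$ disjoint edges. We write $N(w)$ for the set
of neighbours of $w$, and $\equiv_3$ for congruence modulo~$3$.

\begin{Lemma}[Engstr\"om~\cite{E}]\label{lem:fold}
If $p\ne w$ and $N(p)\subseteq N(w)$, then $\Sig(G)$ collapses onto
$\Sig(G-w)$.
\end{Lemma}

\begin{proof}
An independent set containing $w$ contains no neighbour of $p$. So the faces
containing $w$ come in pairs $(I,I\cup\{p\})$ with $p\notin I$. Removing these
pairs by decreasing size is a sequence of elementary collapses.
\end{proof}

\subsection{Boxes}
We describe the point $(x,y)$ of the square lattice by the coordinates
$$
u=x+y,\qquad v=x-y.
$$
The \emph{vertices} are then the points $(u,v)\in\ZZ^2$ with $u+v$ even, and
the neighbours of $(u,v)$ are the four points $(u\pm1,v\pm1)$.

Let $c\in\ZZ^2$, not necessarily a vertex. The \emph{box} with centre $c$ is
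the set $c+\{-1,0,1\}^2$. Its \emph{core} is $c+\{-1,0\}^2$, and the rest is
its \emph{rim}. A core contains exactly two vertices, which are adjacent. We
fold the box onto its core by
$$
\pi\bigl(c+(i,j)\bigr)=c+(-|i|,-|j|).
$$
This map fixes the core, and moves each point of the rim by $(-2,0)$, $(0,-2)$
or $(-2,-2)$. Hence it sends vertices to vertices. Drawn in the original
coordinates, the vertices of a box form one of the following two shapes, with
the core in black:
$$
\begin{matrix} &\circ& \\ \bullet&\bullet&\circ\\ &\circ& \end{matrix}
\qquad\qquad\qquad
\begin{matrix} \bullet&\circ\\ \bullet&\circ \end{matrix}
$$

\begin{Theorem}\label{thm:box}
Let $G$ be the subgraph of the square lattice induced by a finite non-empty
set $V$ of vertices. Assume that $V$ is covered by pairwise disjoint boxes,
and that $\pi(V)\subseteq V$.
\begin{itemize}
\item If some core contains exactly one element of $V$, then $\Sig(G)$ is
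contractible.
\item Otherwise $\Sig(G)\simeq S^{d-1}$, where $d$ is the number of cores that
meet $V$.
\end{itemize}
\end{Theorem}

\begin{proof}
The centres of two disjoint boxes differ by at least $3$ in some coordinate,
so no edge joins two different cores. The core vertices of $G$ therefore
induce a disjoint union of edges and isolated vertices, one for each core that
meets $V$. It suffices to show that the rim vertices can be deleted using
Lemma~\ref{lem:fold}.

Delete them by increasing $u+v$, breaking ties arbitrarily. Let $w$ be the
next one, let $B$ be its box, and let $p=\pi(w)$. This is a core vertex of
$G$, so it is still present. Let $z$ be a neighbour of $p$ in $G$.
\begin{itemize}
\item If $z\in B$, then $z$ is adjacent to $w$, because $i$ and $-|i|$ have
the same neighbours in the path $\{-1,0,1\}$.
\item If $z\notin B$, then $z$ is a rim vertex, because no edge joins two
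cores. Also $z\ne p+(1,1)$, since that point is in $B$. So $u+v$ is no larger
at $z$ than at $p$, where it is smaller than at $w$. Hence $z$ has already
been deleted.
\end{itemize}
Thus $N(p)\subseteq N(w)$ in the current graph, and $w$ can be deleted.
\end{proof}

\noindent{\bf Remark.} For the number $Z_G$, the proof amounts to a single
sign-reversing involution: find the first occupied rim vertex $w$, and add or
remove a particle at $\pi(w)$.

\section{Tilted rectangles}\label{sec:rect}

For $M,N\ge1$, the rectangle $\R(M,N)$ is induced by the vertices with
$0\le u<N$ and $0\le v<M$. The rectangle $\sR(M,N)$ is induced by those with
$1\le u\le N$ and $0\le v<M$. We leave aside $\sR(1,1)$, which has no vertex.

\begin{Theorem}[{\cite[Theorem 6]{BLN}}]\label{thm:rect}
Let $G$ be $\R(M,N)$ or $\sR(M,N)$, and set $m=\lceil M/3\rceil$ and
$n=\lceil N/3\rceil$.
\begin{itemize}
\item If $M\equiv_3 1$ or $N\equiv_3 1$, then $\Sig(G)$ is contractible and
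$Z_G=0$.
\item In all other cases, $\Sig(G)\simeq S^{mn-1}$ and $Z_G=(-1)^{mn}$.
\end{itemize}
\end{Theorem}

\begin{proof}
If $M=1$ or $N=1$, there is no edge and $\Sig(G)$ is a simplex. Otherwise,
tile the quadrant $u\ge0$, $v\ge0$ (for $\sR$, the quadrant $u\ge1$, $v\ge0$)
by boxes, starting from its corner. As $\pi$ increases no coordinate, it
preserves the rectangle. If $M\equiv_3 1$ or $N\equiv_3 1$, a side of the
rectangle cuts a core in half, leaving one of its vertices in $G$. If not,
$mn$ cores lie inside the rectangle and the others miss it. Apply
Theorem~\ref{thm:box}.
\end{proof}

The graph $\R(\ell,2)$ is the path $P_\ell$ on $\ell$ vertices. Hence
\begin{equation}\label{eq:path}
\Sig(P_\ell)\text{ is contractible if }\ell\equiv_3 1,\qquad
\Sig(P_\ell)\simeq S^{\lceil \ell/3\rceil-1}\text{ otherwise.}
\end{equation}

\section{Tilted rectangles on a cylinder}\label{sec:cyl}

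For $M$ even, the cylinder $\cR(M,N)$ is obtained from $\R(M+1,N)$ by gluing
the sides $v=0$ and $v=M$. In other words, $0\le u<N$ and $v$ is taken modulo
$M$.

\begin{Theorem}[{\cite[Theorem 7]{BLN}}]\label{thm:cyl}
Let $G=\cR(M,N)$, with $M\ge2$ even and $N\ge1$. Set
$m=\lfloor (M+1)/3\rfloor$ and $n=\lceil N/3\rceil$.
\begin{itemize}
\item If $N\equiv_3 1$, then $\Sig(G)$ is contractible and $Z_G=0$.
\item If $N\not\equiv_3 1$ and $M\equiv_3 0$, then $\Sig(G)$ is homotopy
equivalent to a wedge of $2^n$ spheres $S^{mn-1}$, and $Z_G=2^n$.
\item If $N\not\equiv_3 1$ and $M\not\equiv_3 0$, then
$\Sig(G)\simeq S^{mn-1}$ and $Z_G=(-1)^n$.
\end{itemize}
\end{Theorem}

\begin{proof}
Here we fold in the direction of $u$ only. Delete the vertices $w=(u,v)$ with
$u\equiv_3 2$, by increasing $u$. Lemma~\ref{lem:fold} applies with
$p=(u-2,v)$, since the layer $u-3$ is absent or already deleted. If
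$N\equiv_3 1$, the last layer now consists of isolated vertices, and we are
done. Otherwise we are left with $n$ disjoint copies of the cycle $C_M$, where
$C_2$ is a single edge.

We have $\Sig(C_2)=S^0$. For $M\ge4$, consider the faces that avoid or contain
a fixed vertex. This shows that $\Sig(C_M)$ is obtained from $\Sig(P_{M-1})$
by attaching a cone over a subcomplex $\Sig(P_{M-3})$. We use~\eqref{eq:path}.
\begin{itemize}
\item If $M=3m+1$, then $\Sig(P_{M-3})$ is contractible, so
$\Sig(C_M)\simeq\Sig(P_{M-1})\simeq S^{m-1}$.
\item If $M=3m-1$, then $\Sig(P_{M-1})$ is contractible, so $\Sig(C_M)$ is
homotopy equivalent to the suspension of $\Sig(P_{M-3})\simeq S^{m-2}$, that
is, to $S^{m-1}$.
\item If $M=3m$, the cone is attached along a map $S^{m-2}\to S^{m-1}$, up to
homotopy. Such a map is null-homotopic, so
$\Sig(C_M)\simeq S^{m-1}\vee S^{m-1}$.
\end{itemize}
The join of $n$ copies of a wedge of $a$ spheres $S^{m-1}$ is homotopy
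equivalent to a wedge of $a^n$ spheres $S^{mn-1}$. Finally, since $M$ is even,
$m$ is even exactly when $M\equiv_3 0$. This gives the values of $Z_G$.
\end{proof}

\section{Parallelograms}\label{sec:par}

For $K,N\ge1$, the parallelogram $\Pa(K,N)$ is induced by the vertices with
$0\le y<K$ and $0\le x+y<N$, that is,
$$
0\le u-v\le 2K-2\qquad\text{and}\qquad 0\le u<N.
$$

\begin{Theorem}[{\cite[Theorem 8]{BLN}}]\label{thm:par}
Let $G=\Pa(K,N)$ and $m=\lceil 2K/3\rceil$.
\begin{itemize}
\item Let $K\equiv_3 1$. If $N\equiv_3 1$, then $\Sig(G)$ is contractible.
Otherwise $\Sig(G)\simeq S^{mn-1}$ with $n=\lceil N/3\rceil$, and
$Z_G=(-1)^n$.
\item Let $K\equiv_3 2$, and let $r$ be the remainder of $N$ modulo $2K$. If
$r\not\equiv_3 0$, then $\Sig(G)$ is contractible. Otherwise
$\Sig(G)\simeq S^{mn-1}$ with
$n=\bigl\lceil\frac{2K-1}{2K}\cdot\frac N3\bigr\rceil$, and $Z_G=1$.
\item Let $K\equiv_3 0$, and let $r$ be the remainder of $N$ modulo $2K+2$. If
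$r\not\equiv_3 2$ and $r\notin\{0,2K+1\}$, then $\Sig(G)$ is contractible.
Otherwise $\Sig(G)\simeq S^{mn-1}$ with
$n=\bigl\lceil\frac{2K+3}{2K+2}\cdot\frac N3\bigr\rceil$, and $Z_G=1$.
\end{itemize}
In the contractible cases, $Z_G=0$.
\end{Theorem}

The packing used in the proof does not depend on $N$. It is illustrated in
Figure~\ref{fig:par}.

\begin{figure}[ht]
$$
\begin{array}{*{14}{c}}
A&A&a&B&B&b&C&C&c&g& & & & \\
 &a&D&d&b&E&e&c&G&G&g& & & \\
 & &D&d&f&E&e&H&h&g&I&i& & \\
 & & &F&F&f&j&H&h&k&I&i&l& \\
 & & & &f&J&J&j&K&K&k&L&L&l
\end{array}
$$
\caption{The packing of $\Pa(5,10)$, in the coordinates $(x,y)$. Each letter
is a box, with its core in capitals. The boxes $A$ to $F$ have their centres
in $X_0$, and the other six in $\gamma(X_0)$.}
\label{fig:par}
\end{figure}

\begin{proof}
Write $2K+1=3k+e$ with $e\in\{0,1,2\}$, and set $L=3k+3-e$. Consider the strip
and the half-strips
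$$
T=\{(u,v)\in\ZZ^2: 0\le u-v\le 2K-2\},\qquad T_a=\{(u,v)\in T: u\ge a\},
$$
and the glide reflection
$$
\gamma(u,v)=(v+3k,\ u+3-e).
$$
It sends boxes to boxes, and $\gamma^2$ is the translation by $(L,L)$. It
changes $u-v$ into $2K-2-(u-v)$, so it maps $T$ onto itself. Moreover,
\begin{equation}\label{eq:glide}
\gamma(T_a)=\{(u,v)\in T: v\ge a+3-e\}\subseteq T_a .
\end{equation}
We take the boxes centred at the points of $X=\bigcup_{t\ge0}\gamma^t(X_0)$,
where
$$
X_0=\{(3i+1,\ 1-e-3j):\ i,j\ge0,\ i+j<k\}.
$$
At these points $u-v=e+3(i+j)\le 2K-2$. So $X_0\subseteq T_1$, and
$X\subseteq T_1$ by~\eqref{eq:glide}.

\medskip\noindent\emph{The boxes are disjoint.}
Those centred in $X_0$ are pairwise disjoint. We have $v\le1-e$ on $X_0$,
while for $t\ge1$ we have $v\ge4-e$ on $\gamma^t(X_0)\subseteq\gamma(T_1)$.
So the boxes of $X_0$ miss those of $\gamma^t(X_0)$. Now apply the powers of
$\gamma$.

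\medskip\noindent\emph{The boxes cover $T_0$.}
Without the condition $i+j<k$, the boxes of $X_0$ would tile the quadrant
$u\ge0$, $v\le2-e$. Those with $i+j\ge k$ miss $T$, since
$u-v\ge e+3k-2=2K-1$ on them. By~\eqref{eq:glide}, the boxes of $X_0$
therefore cover $T_0\setminus\gamma(T_0)$. The images of this set under the
powers of $\gamma$ exhaust $T_0$, because $\gamma^{2t}(T_0)=T_{tL}$.

\medskip\noindent\emph{The map $\pi$ preserves $\Pa(K,N)$.}
Let $c\in X\subseteq T_1$. At a vertex of the core of $c$, the number $u-v$ is
even and within $1$ of its value at $c$, so it lies in $[0,2K-2]$. Also
$u\ge0$ there. Thus $\pi$ sends the vertices of $T_0$ into $T_0$, and it never
increases $u$.

\medskip
So Theorem~\ref{thm:box} applies. The two vertices of the core of $c=(u,v)$
lie in $T_0$ and have first coordinates $u-1$ and $u$. We conclude:
\begin{quote}
\emph{$\Sig(G)$ is contractible if some point of $X$ has $u=N$. Otherwise
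$\Sig(G)\simeq S^{d-1}$, where $d$ is the number of points of $X$ with $u<N$.}
\end{quote}

It remains to list the values of $u$ on $X$. For $0\le i\le k$, the set $X_0$
contributes the value $3i+1$ with multiplicity $k-i$, and $\gamma(X_0)$
contributes the value $3i+1-e$ with multiplicity $i$. These $k(k+1)$ values
lie in $[1,L-1]$, and the list then repeats with period $L$. Write $N=qL+r$
with $0\le r<L$.
\begin{itemize}
\item If $K\equiv_3 1$, then $e=0$, $m=k$ and $L=3k+3$. The list consists of
the positive integers $\equiv_3 1$, each taken $m$ times. If
$N\not\equiv_3 1$, then $d=m\lceil N/3\rceil$.

\item If $K\equiv_3 2$, then $e=2$, $m=k+1$ and $L=2K=3k+1$. For $0\le i<k$,
the values $3i+1$ and $3i+2$ occur $k-i$ and $i+1$ times, hence $m$ times
together. So $N$ is missing from the list exactly when $r\equiv_3 0$, and then
$d=m(qk+r/3)$. The second factor is the ceiling of
$\frac{L-1}{L}\cdot\frac N3=qk+\frac r3-\frac r{3L}$.

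\item If $K\equiv_3 0$, then $e=1$, $m=k$ and $L=2K+2=3k+2$. For
$0\le i\le k$, the values $3i$ and $3i+1$ occur $i$ and $k-i$ times, hence $m$
times together. So $N$ is missing from the list exactly when $r\equiv_3 2$,
$r=0$ or $r=3k+1=2K+1$, and then $d=m\bigl(q(k+1)+\lceil r/3\rceil\bigr)$. For
these $r$, the second factor is the ceiling of
$\frac{L+1}{L}\cdot\frac N3=q(k+1)+\frac r3+\frac r{3L}$.
\end{itemize}
The values of $Z_G$ follow, since $m$ is odd in the first case and even in the
other two.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Other right boundaries}
In Sections~\ref{sec:rect} and~\ref{sec:par}, the right boundary of the region
mattered only for the final count. Let $V$ be a finite non-empty set of
vertices of the quadrant $u,v\ge0$, or of the half-strip $T_0$. Assume that
$V$ is a lower set among the vertices of this region, for the coordinatewise
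order on $(u,v)$. Then $\pi(V)\subseteq V$ for the same packings, so the
independence complex is again contractible or homotopy equivalent to a sphere.
This covers tilted Young diagrams, and the trapezoids cut from $T_0$ by a
condition $v<M$ or $x<N$.

\subsection{Quadrangles of slope 2}
Put $s=x-2y$ and $t=2x+y$. For $M,N\ge1$, let $\G(M,N)$ be induced by the
vertices with $0\le s<M$ and $0\le t<N$. The proof of the following result was
left to the reader in~\cite{BLN}.

\begin{Theorem}[{\cite[Theorem 14]{BLN}}]
Set $m=\lceil M/5\rceil$ and $n=\lceil N/5\rceil$. The complex $\Sig(\G(M,N))$
is contractible if $M\equiv_5 1$, if $N\equiv_5 1,2$, or if $M\equiv_5 0$ and
$N\neq3$. In all other cases it is homotopy equivalent to $S^{mn-1}$.
\end{Theorem}

\begin{proof}
In the coordinates $(s,t)$, the vertices are the points with
$s+2t\equiv_5 0$, and the edges are the steps $\pm(1,2)$ and $\pm(2,-1)$. Take
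the boxes centred at the vertices $(5i+1,5j+2)$, for $i,j\in\ZZ$. In the
coordinates $(u,v)$, two centres differ by a vector of the lattice spanned by
$(3,1)$ and $(-1,3)$. Such a vector has length at least $\sqrt{10}>\sqrt8$, so
the boxes are disjoint. Their vertices form the crosses
$$
(s,t)\in(5i,5j)+\{(0,0),\,(1,2),\,(2,4),\,(3,1),\,(-1,3)\},
$$
which cover the lattice. The first two points form the core, and $\pi$ sends
the last three to the first.

Hence $\pi$ maps each vertex of $\G(M,N)$ into $\G(M,N)$, except the vertices
$(M-1,5j+3)$. These exceptional vertices exist exactly when $M\equiv_5 0$ and
$N\ge4$. If there are none, Theorem~\ref{thm:box} applies: $mn$ cores meet the
graph, and one of them is cut exactly when $M\equiv_5 1$ or $N\equiv_5 1,2$.

If there are some, note that the only possible neighbours of $(M-1,5j+3)$ in
the graph are $(M-2,5j+1)$ and $(M-3,5j+4)$, which are non-exceptional rim
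vertices. So no exceptional vertex is adjacent to a core vertex of the graph,
and the sweep in the proof of Theorem~\ref{thm:box} still deletes all the
other rim vertices. The exceptional vertices are then isolated, and the complex
is contractible.
\end{proof}

\subsection{Transfer matrices and tori}
The spectra computed in~\cite[Section~6]{BLN} are deduced from the values of
$Z_G$ in Theorems~\ref{thm:cyl} and~\ref{thm:par} by generating function
identities, so they no longer depend on matching trees either. Our method does
not reach the torus, since the sweep needs a leftmost rim vertex to start
from. For that case we refer to~\cite{HS,J1}.

\end{document}
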